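\documentclass[11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm, setspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\U}{{\rm U}}
\newcommand{\eps}{\varepsilon}

\title[Maximal and non-maximal discrete subgroups]{Maximal and non-maximal discrete subgroups \\ in group von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
We show that an acylindrically hyperbolic group is never a maximal discrete subgroup of the projective unitary group of its group von Neumann algebra. In contrast, the finitary symmetric group, Hall's universal group and a suitable extension of every countable residually finite group are maximal discrete. This answers a question of Alekseev and Thom for all these groups. The main tool is a bound for traces in free products that does not depend on the length of the word.
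\end{abstract}

\maketitle

\section{Introduction}

Two classical mechanisms govern what happens when an element is adjoined to a discrete subgroup of a Lie group. The commutator map contracts near the identity, which leads to the lemma of Zassenhaus \cite{Za} and forbids small elements. Klein's combination theorem works in the opposite direction and certifies that elements in a suitable position generate a discrete free product. Arguments of the first kind show that maximal discrete subgroups exist, and arguments of the second kind show that a given group is not one of them.

Alekseev and Thom \cite{AT} found a version of the first mechanism for the projective unitary group $\PU(LG)$ of the von Neumann algebra of a countable group $G$. This group is metrized by the length function
$$\bar\ell(u)=\inf_{|\lambda|=1}\|\lambda-u\|_2=\sqrt{2-2|\tau(u)|},$$
so a subgroup is discrete if and only if $|\tau|$ is bounded away from $1$ on its non-trivial elements. They proved that if $G$ is mixed-identity-free (MIF), then every discrete subgroup containing $G$ lies in a maximal one. They asked when $G$ itself is maximal discrete, and pointed out that they could not decide this for any group with infinite conjugacy classes (i.c.c.). The parallel problem for full groups of equivalence relations was taken up in \cite{ACTT}.

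We answer their question for two large classes of groups. The answers are opposite for the two basic examples of Murray and von Neumann, the free group and the finitary symmetric group. \emph{No acylindrically hyperbolic group $G$ is maximal discrete in $\PU(LG)$}, see Theorem \ref{nonmax}. This covers non-elementary hyperbolic groups, including those with property (T), most mapping class groups and ${\rm Out}(F_n)$ for $n\geq2$. The larger groups are explicit: for a suitable $a\in G$ and all large real $r$, the group
$$\big\langle G,\ \exp(ir(a+a^{-1}))\big\rangle$$
is discrete. If $G$ is also i.c.c., it follows that $G$ lies in continuum many pairwise non-conjugate maximal discrete subgroups. On the other hand, \emph{the finitary symmetric and alternating groups and Hall's universal group are maximal discrete}, and \emph{every countable residually finite group is a retract of a MIF group that is maximal discrete}, see Theorems \ref{sym} and \ref{hall}. To our knowledge, these are the first concrete maximal discrete subgroups in the projective unitary group of a ${\rm II}_1$-factor. In particular, both answers occur among MIF groups and among non-amenable groups. We do not obtain a characterization that is valid for all groups.

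Most of the work goes into a replacement for the second mechanism. Since $G$ is an orthonormal basis of $L^2(LG)$, any larger group contains non-trivial elements of non-zero trace. A ping-pong argument in Hilbert space therefore makes an error at each letter, and these errors add up in long words. We prove in Theorem \ref{main} and Corollary \ref{free} that, nevertheless, a free product of traces that are bounded by a small constant $c$ away from the identity is bounded by the same constant, provided that there are no elements of order two. The starting point is the expansion of moments over non-crossing partitions \cite{NS}. Related planar expansions are used in lattice gauge theory \cite{Ch,BCS}, but the estimates known to us there deteriorate with the length of the word. One ingredient of our count, that long cancellations can only be shifted along periodic subwords, is in the spirit of work of Bestvina and Feighn \cite{BF}.

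\section{Preparations using non-crossing partitions}

All groups are countable. A trace on a group is a normalized positive definite class function. Let $A$ be a group \emph{without elements of order two}, and let $\varphi$ be a trace on $A$. Set $\Lambda=A\ast\langle h\rangle$ with $h$ of infinite order. Let $\tau$ be the trace on $\Lambda$ that extends $\varphi$ and makes $h$ a Haar unitary which is freely independent from $A$. For $g\in\Lambda$, let $\|g\|$ be the least number of conjugates of elements of $A\cup\{h^{\pm1}\}$ with product $g$, and put
$$f(g):=\max\{1,\|g\|\}^{-2}.$$
We want to show that $|\varphi|\leq c$ on $A\setminus\{1\}$ implies $|\tau|\leq cf$ on $\Lambda\setminus\{1\}$ if $c$ is small. The trace of a word is a sum of exponentially many terms. We will regroup them so that there are only $e^{O(k)}$ kinds of terms containing $k$ traces of shorter non-trivial words. The weight $f$ is needed to sum over terms of the same kind.

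Consider a word
$$w=h^{\eps_0}a_0h^{\eps_1}a_1\cdots h^{\eps_{n-1}}a_{n-1},\qquad \eps_i=\pm1,\quad a_i\in A,$$
of length $n\geq1$, with indices read modulo $n$. It is \emph{cyclically reduced} if $a_i\neq1$ whenever $\eps_{i+1}=-\eps_i$. Place \emph{points} $0,\dots,n-1$ in this order on the boundary of a disc. Label the point $i$ by $h^{\eps_i}$ and the arc from $i$ to $i+1$ by $a_i$. A \emph{block} is a set $V$ of $2p\geq2$ points along which the signs alternate. We set $\kappa(V)=(-1)^{p-1}\frac1p\binom{2p-2}{p-1}$, so that $|\kappa(V)|\leq2^{|V|}$. A \emph{diagram} is a set $D$ of blocks with pairwise disjoint convex hulls, and it is \emph{complete} if its blocks cover all points.

Removing the convex hulls cuts the disc into \emph{regions}. A region $R$ meets the circle in a number of \emph{segments}. Reading their labels in cyclic order gives an element $w_R\in\Lambda$, well defined up to conjugation. We call $R$ \emph{trivial} if $w_R=1$. Since signs alternate along blocks, $w$ is a product of conjugates of the $w_R$, one for each region. Hence
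\begin{equation}\label{subadd}
\|w\|\leq\sum_R\|w_R\|.
\end{equation}
A \emph{filling} of $R$ is a diagram inside $R$ that covers all points in $R$. It is \emph{flat} if it cuts $R$ into trivial regions. A region with a flat filling is itself trivial, by \eqref{subadd} applied to $w_R$.

Define
$$\wt(D):=\prod_{V\in D}\kappa(V)\prod_R\tau(w_R).$$
The formula for alternating moments of free variables \cite[Theorem 14.4]{NS}, combined with the free cumulants of a Haar unitary \cite[Proposition 15.1]{NS}, says that $\tau(w)$ is the sum of $\wt(\pi)$ over all complete diagrams $\pi$. This holds whether or not $w$ is reduced. Applying it to each of the words $w_R$, we get for every diagram $D$
\begin{equation}\label{moment}
\sum_{\pi\supset D\text{ complete}}\wt(\pi)=\wt(D).
\end{equation}

The blocks and regions of a non-empty diagram are the vertices of a tree, in which a block is joined to the adjacent regions. The degree of a block is its cardinality, and the degree of a region is its number of segments.

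\begin{lemma}\label{tree}
Let $w$ be cyclically reduced, let $D$ be a non-empty diagram, and let $\mathcal R$ be a set of $k$ regions that contains all non-trivial ones. Call a vertex of the tree \emph{special} if it lies in $\mathcal R$ or has degree at least $3$. Then all leaves lie in $\mathcal R$, so that $k\geq2$, and the degrees of the special vertices add up to at most $5k$.
\end{lemma}
\begin{proof}
A leaf is a region with a single segment, which runs between points $i,j$ of opposite sign. Its word is $a_i\neq1$ if $j=i+1$, and is a reduced word involving $h$ otherwise. So there are at most $k$ leaves. In a tree with at most $k$ leaves, the degrees that are at least $3$ add up to at most $3k$. The other special vertices contribute at most $2k$.
\end{proof}

The next lemma is the only place where the absence of involutions enters. Its proof uses the counting quasimorphisms of Brooks, in the non-overlapping form of \cite{EF}.

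\begin{lemma}\label{powers}
There is an absolute constant $B\geq1$ such that $\sum_{m\in\mathbb Z}f(gy^mg')\leq B$ for all $g,g'\in\Lambda$ and all $y$ conjugate to a cyclically reduced word of positive length.
\end{lemma}
\begin{proof}
We may assume that $y=h^{\eps_0}a_0\cdots h^{\eps_{q-1}}a_{q-1}$ is cyclically reduced, and we extend the indices periodically. The \emph{core} of $x\in\Lambda$ is its normal form without the two outer letters from $A$. Let $Y$ be the core of $y^2$, let $N(x)$ be the maximal number of disjoint occurrences of $Y$ in the core of $x$, and put $\psi(x)=N(x)-N(x^{-1})$.

Given $x,x'$, we can write $x=x_1x_3$, $x'=x_3^{-1}x_2$ and $xx'=x_1x_2$ so that no letter $h^{\pm1}$ cancels in these three products. Cutting a core in two destroys at most one of a family of disjoint occurrences, so $|\psi(xx')-\psi(x)-\psi(x')|\leq3$. Since $\psi$ vanishes on $A\cup\{h^{\pm1}\}$, we get $|\psi|\leq6$ on conjugates of these elements, and $|\psi(x)|\leq9\|x\|$ in general.

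Suppose that $Y$ occurs in a negative power of $y$. Then there is $d$ such that $\eps_{d-p}=-\eps_p$ and $a_{d-p-1}=a_p^{-1}$ for $p$ in a full period, hence for all $p$. The case $d=2p$ is absurd. If $d=2p+1$, then $\eps_{p+1}=-\eps_p$ and $a_p^2=1$, so $a_p=1$, which is impossible as well. Thus $\psi(y^m)\geq(m-1)/2$ for $m\geq0$, and $\|y^m\|\geq(|m|-1)/18$ for all $m$.

Finally, choose $m_0$ minimizing $\|gy^{m_0}g'\|$. Then $2\|gy^mg'\|\geq\|y^{m-m_0}\|$ for all $m$, and the claim follows.
\end{proof}

Now fix a cyclically reduced word $w$ of length $n\geq2$, and let $2^{S-1}<n\leq2^S$. We say that a pair of points $(i,j)$ has \emph{depth at least $r$} if
$$\eps_{j-p}=-\eps_{i+p}\quad\text{and}\quad a_{j-p-1}=a_{i+p}^{-1}\qquad\text{for }0\leq p<r.$$
We examine a complete diagram $\pi$ in stages $s=S,S-1,\dots,0$. After stage $s$ we have a diagram $Q_s\subset\pi$ and a set $\mathcal F_s$ of blocks known not to belong to $\pi$. We start with $Q_{S+1}=\mathcal F_{S+1}=\varnothing$. A region of $Q_s$ is \emph{closed} if it has a flat filling disjoint from $\mathcal F_s$, and \emph{open} otherwise.
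\begin{itemize}
\item At stage $s\geq1$ we test all blocks $\{i,j\}$ lying in an open region of $Q_{s+1}$ such that $2^s$ divides $i\in[0,n)$ and $(i,j)$ has depth at least $2^{s+1}$.
\item At stage $0$ we test all blocks lying in an open region of $Q_1$.
\end{itemize}
The tested blocks that belong to $\pi$ are added to $Q_{s+1}$ to form $Q_s$, and the others are added to $\mathcal F_{s+1}$ to form $\mathcal F_s$. Let $k_s$ be the number of open regions of $Q_s$, and let $2^s\mu_s$ be the number of points lying in them. We \emph{stop} after the first stage with
$$Q_s\neq\varnothing\quad\text{and}\quad\mu_s\leq180\,k_s.$$
This happens at stage $0$ at the latest, since $Q_0\neq\varnothing$ and $\mu_0=0$.

Non-trivial regions are open, and closed regions stay closed. Moreover, every open region of $Q_{s+1}$ contains an open region of $Q_s$. Otherwise, the new blocks and the flat fillings of the pieces would combine to a flat filling of it that avoids $\mathcal F_{s+1}$. Hence $k_s\geq k_{s+1}\geq1$.

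The intervals $[m2^s,(m+1)2^s)\subset[0,2^S)$ are the \emph{cells of level $s$}, and all cells together form a rooted binary tree. For each stage $s$ that is carried out, take the cells of level $s$ containing a point of an open region of $Q_{s+1}$. These cells form a rooted subtree $\mathcal T$, whose size measures the work done by the procedure.

\begin{lemma}\label{work}
If the procedure stops with $k$ open regions, then $k\geq2$ and $|\mathcal T|\leq18000\,k$.
\end{lemma}
\begin{proof}
Lemma \ref{tree} gives $k\geq2$. We claim that every stage $s$ that is carried out satisfies
\begin{equation}\label{growth}
2\mu_{s+1}\leq\mu_s+60k_s.
\end{equation}
If $s=S$, then $2\mu_{s+1}\leq1$, and if $Q_s=\varnothing$, then $2\mu_{s+1}=\mu_s$. Assume that neither holds and set $\ell=2^{s+1}$. Let $\sigma$ be obtained from $Q_s$ by adding, in each closed region, a flat filling disjoint from $\mathcal F_s$. We apply Lemma \ref{tree} to $\sigma$, with $\mathcal R$ the set of open regions of $Q_s$.

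Call a point $i$ of a block of $\sigma$ \emph{irregular} if this block or the region containing the arc from $i$ to $i+1$ is special, and \emph{regular} otherwise. There are at most $5k_s$ irregular points. If $i$ is regular, then its block is a pair $\{i,j\}$, and the region following $i$ is trivial, has two segments and contains no points. Thus $a_ia_{j-1}=1$, and $i+1$ and $j-1$ lie in a common block of $\sigma$. By induction, $(i,j)$ has depth at least $r$ if $i,\dots,i+r-1$ are all regular.

Let $X$ consist of the irregular points and the terminal endpoints of the segments of open regions of $Q_{s+1}$. By Lemma \ref{tree}, $|X|\leq5k_s+5k_{s+1}\leq10k_s$. Let $i$ be a point that lies in an open region $R$ of $Q_{s+1}$, but not in an open region of $Q_s$. Then $i$ belongs to a block of $\sigma$. Suppose that none of $i,\dots,i+3\ell-1$ is in $X$. Then all these points are regular and lie in $R$. One of the first $\ell$ of them, say $i'$, is divisible by $\ell$. Its block $\{i',j'\}\in\sigma$ lies in $R$, and $(i',j')$ has depth at least $2\ell$. So this block was tested at stage $s+1$. As it is not in $Q_{s+1}$, it is in $\mathcal F_{s+1}$, contrary to $\sigma\cap\mathcal F_s=\varnothing$. Hence there are at most $3\ell|X|\leq30k_s\ell$ such points $i$, which is \eqref{growth}.

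Let $s_0$ be the last stage. For $s>s_0$ we have $Q_s=\varnothing$ or $\mu_s>180k_s$. In both cases $k_s\leq4\mu_s$ and, if $s\leq S$, also $\mu_{s+1}\leq\frac23\mu_s$. Moreover, \eqref{growth} gives $\mu_{s_0+1}\leq120k$. Therefore $\sum_{s>s_0}\mu_s\leq360k$. For $s>s_0$, the points in open regions of $Q_s$ form at most $5k_s+1$ intervals of integers. They meet at most $2\mu_s+2(5k_s+1)\leq50\mu_s$ cells of level $s-1$. Summing over $s$ gives the result.
\end{proof}

Given any rooted subtree $\mathcal T$ of cells, let $Z$ be the set of points that occur as one of the two endpoints $m2^s$, $(m+1)2^s$ of a cell in $\mathcal T$. A \emph{gap} is a maximal interval of integers in $[0,n)\setminus Z$. A non-empty diagram is \emph{adapted} to $\mathcal T$ if each of its blocks is either a subset of $Z$, or a pair $\{i,j\}$ such that $i\in Z$, the point $j$ lies in a gap $I$, and $(i,j)$ has depth at least $2|I|$. In the second case we call $j$ a \emph{loose} point. A gap that meets a cell of $\mathcal T$ is contained in it. So if $\mathcal T$ comes from the procedure, every non-empty diagram consisting of tested blocks is adapted to $\mathcal T$.

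\begin{lemma}\label{count}
There is an absolute constant $C \geq 1$ such that, for every rooted subtree $\mathcal T$ with $t$ cells,
$$\sum_{D\text{ adapted to }\mathcal T}\ \prod_Rf(w_R)\leq C^tf(w).$$
\end{lemma}
\begin{proof}
We have $|Z|\leq2t$, and every block meets $Z$. So an adapted diagram $D$ has at most $2t$ blocks, covers at most $4t$ points and has at most $4t$ regions. Its \emph{type} is the isomorphism class of the ordered set consisting of $Z$ and the loose points, together with the subset $Z$ and the non-crossing partial partition $D$. There are at most $4t\cdot16^{4t}$ types. A type determines the tree of blocks and regions, as well as the partner and the gap of each loose point. Only the positions of the loose points inside their gaps remain to be chosen. Fix a type.

Put $x_r=a_{r-1}h^{\eps_r}$ and $p_r=x_1\cdots x_r$. The segment from $i$ to $i'$ reads $p_i^{-1}p_{i'}h^{-\eps_{i'}}$, with an additional factor $p_n$ after $p_i^{-1}$ if it contains the arc from $n-1$ to $0$. The sign of a loose point is determined by its partner. Hence each $w_R$ is a fixed word in constants and the elements $p_j$ with $j$ loose. The element $p_j^{\pm1}$ occurs exactly once for each of the two regions adjacent to the block of $j$, and it occurs nowhere else.

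Consider a loose point with partner $i$ and gap $I$. Let $J$ be the set of $j\in I$ for which $(i,j)$ has depth at least $2|I|$, and suppose that $|J|\geq2$. The string $U=(x_{j-2|I|+1},\dots,x_j)$ is the same for all $j\in J$. So the difference $d$ of two elements of $J$ is a period of $U$, and $d<|I|$. By the theorem of Fine and Wilf \cite{FW}, the least period $q$ of $U$ divides $d$. Let $y$ be the product of the last $q$ entries of $U$. As these entries occur twice in a row in $U$, the element $y$ is conjugate to a cyclically reduced word of length $q$. We have $p_j=p_{j_0}y^{(j-j_0)/q}$ for $j_0,j\in J$. So Lemma \ref{powers} gives
\begin{equation}\label{shift}
\sum_{j\in J}f(gp_j^{\pm1}g')\leq B\qquad\text{for all }g,g'\in\Lambda.
\end{equation}
This is also true if $|J|\leq1$.

Choose a region $R_0$ as the root of the tree. We claim that $\sum_D\prod_{R\neq R_0}f(w_R)\leq B^{2t}$, where $D$ ranges over the given type. Associate to each loose point the region next to its block on the side away from $R_0$. These regions are distinct. Drop the factors $f(w_R)\leq1$ of all other regions, and let the loose points range independently over their sets $J$, using the fixed words above to define $w_R$. This only increases the sum. Now sum over the loose points one at a time, always taking one whose block is closest to $R_0$. At that moment it occurs in just one remaining factor, so \eqref{shift} applies. This proves the claim.

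By \eqref{subadd}, every $D$ has a region $R_0$ with $\|w_{R_0}\|\geq\|w\|/4t$, and hence with $f(w_{R_0})\leq16t^2f(w)$. Summing over the types and the choices of $R_0$ yields the bound $4t\cdot16^{4t}\cdot4t\cdot16t^2\cdot B^{2t}f(w)$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $A$ be a group without elements of order two, and let $\varphi$ be a trace on $A$ with $|\varphi(a)|\leq c\leq c_0$ for all $a\neq1$. Then
$$|\tau(g)|\leq c\,\|g\|^{-2}\qquad\text{for all }g\in(A\ast\langle h\rangle)\setminus\{1\}.$$
\end{theorem}
\begin{proof}
Choose $c_1\in(0,1)$ with $256\,C\,c_1^{1/18000}\leq1/2$, and put $c_0=c_1^2$. We argue by induction on the number $n$ of letters $h^{\pm1}$ in a cyclically reduced conjugate $w$ of $g$. For $n=0$ the claim is the hypothesis, and for $n=1$ we have $\tau(w)=0$. Let $n\geq2$.

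Consider one possible run of the procedure, ending with the diagram $Q$ and the set $\mathcal F$. The complete diagrams producing this run are exactly those that contain $Q$ and are disjoint from $\mathcal F$. Two different runs disagree on some test, so the run is determined by $Q$. The total weight of the diagrams producing it is
$$\prod_{V\in Q}\kappa(V)\prod_{R\text{ region of }Q}\nu(R),$$
where $\nu(R)$ is the total weight of the fillings of $R$ that are disjoint from $\mathcal F$. Write $\wt_R$ for weights computed for the word $w_R$. By inclusion--exclusion and \eqref{moment},
\begin{equation}\label{incl}
\nu(R)=\sum_P(-1)^{|P|}\wt_R(P),
\end{equation}
where $P$ runs through the diagrams in $R$ that consist of blocks from $\mathcal F$.

If $R$ is open, then the terms of \eqref{incl} for which $P$ cuts $R$ into trivial regions add up to zero. Indeed, these terms do not depend on $\varphi$. If we replace $\varphi$ by the regular trace of $A$, then $\tau$ becomes the regular trace of $\Lambda$, and all other terms vanish. The left side vanishes too, since only flat fillings have non-zero weight and none of them avoids $\mathcal F$. So we may omit these terms for each open region.

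After multiplying out, the contribution of the run is a sum of terms $\pm\wt(D)$ for distinct diagrams $D\supset Q$ consisting of tested blocks. Each $D$ is adapted to the subtree $\mathcal T$ of the run, and has a non-trivial region inside every open region of $Q$. By Lemma \ref{work}, it has at least
$$e(t):=\max\{2,t/18000\}$$
non-trivial regions, where $t=|\mathcal T|$. All words $w_R$ are shorter than $w$, so by induction
$$|\wt(D)|\leq2^{4t}c^{e(t)}\prod_Rf(w_R).$$
A given pair $(\mathcal T,D)$ arises from at most $2^{2t}$ runs, because $Q$ is a subset of $D$. There are at most $4^t$ rooted subtrees with $t$ cells. Summing over all runs and using Lemma \ref{count}, we obtain
$$|\tau(w)|\leq f(w)\sum_{t\geq1}(256\,C)^tc^{e(t)}.$$
Finally, $c^{e(t)}\leq(c/c_1)^2c_1^{e(t)}\leq c\cdot c_1^{t/18000}$, so the last sum is at most $c\sum_{t\geq1}2^{-t}=c$.
\end{proof}

\begin{corollary}\label{free}
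Let $(M,\tau)$ be a tracial von Neumann algebra, and let $(A_i)_{i\in I}$ be freely independent subgroups of $\U(M)$ without elements of order two. Suppose that $|\tau(a)|\leq c\leq c_0$ for all $i$ and all $a\in A_i\setminus\{1\}$. Then the $A_i$ generate their free product, and $|\tau(g)|\leq c$ for all its non-trivial elements $g$. In particular, its image in $\PU(M)$ is discrete.
\end{corollary}
\begin{proof}
We may assume that $I=\{1,\dots,m\}$. Let $A=A_1\times\dots\times A_m$ carry the product trace, which is bounded by $c$ away from the identity. The subgroups $h^iA_ih^{-i}$ of $A\ast\langle h\rangle$ generate their free product and are freely independent. So an element of $A_1\ast\dots\ast A_m$ has the same trace there as in $M$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Some smallness assumption is necessary. For freely independent unitaries $u,v$ with $|\tau(u)|=|\tau(v)|=t$, one has $\tau([u,v])=2t^2-t^4$, see \cite[Section 2]{AT}. The iterates of this polynomial increase to $1$ if $(\sqrt5-1)/2<t<1$. For instance, the principal square root of the generator $a$ of $F_2=\langle a,b\rangle$ has trace $2/\pi>(\sqrt5-1)/2$. Iterated commutators of its conjugates by powers of $b$ show that $\langle a^{1/2},b\rangle\subset\PU(LF_2)$ is not discrete.
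\end{remark}

\section{Applications to acylindrically hyperbolic groups}

Recall that a group is acylindrically hyperbolic if it has a non-elementary acylindrical action on a hyperbolic space \cite{Os}. All we need about these groups is the following consequence of the theory of Dehn fillings.

\begin{proposition}[Dahmani--Guirardel--Osin, Sun]\label{CL}
Let $G$ be acylindrically hyperbolic. There are a subgroup $E\leq G$ and a central element $a\in E$ of infinite order with the following property. The normal closure $K$ of $a$ in $G$ is the free product of the groups $\langle tat^{-1}\rangle$, where $t$ runs through some left transversal $T$ of $EK$ in $G$.
\end{proposition}
\begin{proof}
By \cite[Theorem 1.2]{Os} and \cite[Theorem 6.14]{DGO}, $G$ has a hyperbolically embedded subgroup $E\cong\mathbb Z\times F$ with $F$ finite. Sun's Cohen--Lyndon theorem \cite[Theorem 2.5]{Su} says that, for every normal subgroup $N$ of $E$ avoiding a certain finite subset of $E\setminus\{1\}$, the normal closure $K$ of $N$ is the free product of the conjugates $tNt^{-1}$ over a left transversal of $EK$. Take $N=\langle a\rangle$, where $a$ is a large power of the generator of $\mathbb Z$.
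\end{proof}

If $G$ is free, one can simply let $a$ be a free generator, $E=\langle a\rangle$, and $T$ the subgroup generated by the other free generators.

\begin{theorem}\label{nonmax}
Let $G$ be acylindrically hyperbolic and let $a$ be as in Proposition \ref{CL}. For $r\geq c_0^{-3}$, set $u_r=\exp(ir(a+a^{-1}))\in\U(LG)$ and $\Gamma_r=\langle G,u_r\rangle$. Then
$$|\tau(\gamma)|\leq r^{-1/3}\qquad\text{for all }\gamma\in\Gamma_r\setminus\{1\}.$$
The image of $\Gamma_r$ in $\PU(LG)$ is discrete and contains $G$ with infinite index. In particular, $G$ is not a maximal discrete subgroup of $\PU(LG)$.
\end{theorem}
\begin{proof}
Put $c=r^{-1/3}\leq c_0$ and $A=\langle a,u_r\rangle\subset L\langle a\rangle$. As $a$ is a Haar unitary,
$$\tau(u_r^ma^k)=\frac1{2\pi}\int_0^{2\pi}e^{2imr\cos\theta+ik\theta}\,d\theta=i^kJ_k(2mr),$$
where $J_k$ is the Bessel function. By Landau's inequality \cite{La}, $|J_k(x)|\leq|x|^{-1/3}$ for all integers $k$ and real $x\neq0$. Hence $|\tau(u_r^ma^k)|\leq c$ whenever $(m,k)\neq(0,0)$. Thus $A\cong\mathbb Z^2$, and no non-trivial power of $u_r$ is a scalar multiple of an element of $G$.

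The algebras $tL\langle a\rangle t^{-1}$, $t\in T$, are freely independent by Proposition \ref{CL}. Let $\Delta\subset\U(LK)$ be the group generated by all $tAt^{-1}$, and note that $K\subset\Delta$. By Corollary \ref{free}, $|\tau|\leq c$ on $\Delta\setminus\{1\}$.

Given $g\in G$ and $t\in T$, write $gt=xt'y$ with $x\in K$, $t'\in T$ and $y\in E$. Since $y$ commutes with $A$, we have
$$gtAt^{-1}g^{-1}=x(t'At'^{-1})x^{-1}\subset\Delta.$$
So $G$ normalizes $\Delta$, and $\Gamma_r=\Delta G$. Let $\gamma=\delta g\neq1$ with $\delta\in\Delta$ and $g\in G$. If $g\notin K$, then $\tau(\gamma)=0$ because $\delta\in LK$. If $g\in K$, then $\gamma\in\Delta$ and $|\tau(\gamma)|\leq c$.
\end{proof}

\begin{corollary}
Let $G$ be an i.c.c.\ acylindrically hyperbolic group. Then $G$ is contained in continuum many pairwise non-conjugate maximal discrete subgroups of $\PU(LG)$.
\end{corollary}
\begin{proof}
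The group $G$ has no non-trivial finite normal subgroup, so it is MIF by Hull and Osin \cite{HO}. By \cite[Section 3]{AT}, the discrete subgroups containing $G$ are uniformly discrete. By Zorn's lemma, each $\Gamma_r$ lies in a maximal one. A discrete subgroup of the separable group $\PU(LG)$ is countable, so the values of $|\tau|$ on it form a countable set, which depends only on its conjugacy class. But $|\tau(u_r)|=|J_0(2r)|$ takes continuum many values.
\end{proof}

\section{Examples of maximal discrete subgroups}

We now pass to groups with large centralizers. Throughout this section, $\Gamma\subset\U(LG)$ is the full preimage of a discrete subgroup of $\PU(LG)$ containing $G$. We write $u=\sum_gu_gg$ for the Fourier expansion of $u\in LG$. Maximality of $G$ means that every such $\Gamma$ equals $S^1\cdot G$.

\begin{lemma}\label{local}
Suppose that $G$ is the increasing union of subgroups $G_k$, and that every $g\in G\setminus G_k$ has infinitely many conjugates under the centralizer of $G_k$. Then $\Gamma\subset\bigcup_kL(G_k)$.
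\end{lemma}
\begin{proof}
Choose $\delta>0$ such that $\bar\ell\geq\delta$ on the non-scalar elements of $\Gamma$. Given $u\in\Gamma$, choose $k$ so that the $2$-norm distance from $u$ to $L(G_k)$ is less than $\delta/2$. If $x\in G$ centralizes $G_k$, then $\|xux^{-1}-u\|_2<\delta$, so $xux^{-1}$ is a scalar multiple of $u$. Thus the square-summable function $g\mapsto|u_g|$ is invariant under conjugation by the centralizer of $G_k$. It therefore vanishes outside $G_k$.
\end{proof}

The last step of the next proof is the classical argument of Berman and Higman on torsion units in integral group rings, see \cite{Hi}. What we have to supply is the integrality.

\begin{theorem}\label{sym}
Let $G$ be the group of finitely supported permutations of $\mathbb N$, or its alternating subgroup. Then $G$ is a maximal discrete subgroup of $\PU(LG)$.
\end{theorem}
\begin{proof}
Lemma \ref{local} applies to the groups $G_n=G\cap\Sym(n)$. It suffices to show that $|\tau(u)|\in\{0,1\}$ for every $u\in\Gamma$. Indeed, all Fourier coefficients of $u$ then have modulus $0$ or $1$, so exactly one of them is non-zero.

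Let $u\in\Gamma\cap\mathbb C[G_n]$. Multiplying by a scalar, we may assume that $\sum_gu_g=1$. Put $N=n^2$. The elements of $\Gamma\cap\mathbb C[G_N]$ with coefficient sum $1$ form a group that embeds as a discrete subgroup of the compact group $\PU(\mathbb C[G_N])$. Hence this group is finite.

Partition $\{1,\dots,N\}$ into sets $C_1,\dots,C_n$ with $i\in C_i$ and $|C_i|=2i-1$. Let $x$ be a permutation whose cycles are these sets. It is even, so $x\in G_N$. Let $\chi$ be the permutation character of $\Sym(N)$ on ordered partitions into sets of sizes $1,3,\dots,2n-1$. For $g\in\Sym(n)$, every cycle of $gx$ meets $\{1,\dots,n\}$, and the first return map to this set is $g$. So $gx$ has fewer than $n$ cycles unless $g=1$. It follows that $\chi(gx)=0$ for $g\neq1$, while $\chi(x)=1$. Therefore
$$\tau(u)=\chi(ux).$$
Since $ux$ has finite order, $\tau(u)$ is an algebraic integer. Since $u$ has finite order, $\tau(u)$ is also an average of roots of unity, namely of the eigenvalues of $u$ on $\ell^2(G_n)$. So all its Galois conjugates have modulus at most $1$. If $\tau(u)\neq0$, their product is a non-zero integer, which forces $|\tau(u)|=1$.
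\end{proof}

For non-amenable examples we use a relative version of Hall's construction \cite{Ha}. Let $H$ be a residually finite group, and choose a decreasing sequence $(H_k)_{k\geq0}$ of normal subgroups of finite index with trivial intersection. Starting with $P_0=\Sym(3)$, define
$$G_k=H\times P_k,\qquad X_k=(H/H_k)\times P_k,\qquad P_{k+1}=\Sym(X_k).$$
Let $\lambda_k\colon G_k\to P_{k+1}$ be the action by left translation on $X_k$. Embed $G_k$ in $G_{k+1}$ by $(h,p)\mapsto(h,\lambda_k(h,p))$, and set $\mathcal U(H)=\bigcup_kG_k$. For trivial $H$ this is Hall's universal group. In general, $\mathcal U(H)$ retracts onto $H\times\{1\}\subset G_0$ with locally finite kernel.

The kernel $N_j=H_j\times\{1\}$ of $\lambda_j$ is contained in $G_0$, since elements of $H_j$ act trivially on $X_0,\dots,X_j$. The groups $N_j$ decrease and have trivial intersection. For $k\leq j$, the group $G_k/N_j$ acts freely on $X_j=G_j/N_j$, with $|P_j|/|P_k|$ orbits.

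\begin{lemma}\label{twist}
The group $G=\mathcal U(H)$ has the following properties.
\begin{enumerate}
\item The subgroups $G_k$ satisfy the hypothesis of Lemma \ref{local}.
\item For every $m$ and every finite group $E$ there is an embedding $\iota\colon E\to G$ such that $G_m$ and $\iota(E)$ generate their direct product, and the following holds. For $k\leq m$ and every homomorphism $\theta\colon G_k\to E$ that is trivial on $N_m$, there is $x\in G$ with $xgx^{-1}=g\,\iota(\theta(g))$ for all $g\in G_k$.
\item There is a sequence $(g_n)_n$ in $G$ such that, for every non-trivial $w\in G\ast\mathbb Z$, we have $w(g_n)\neq1$ for all large $n$. In particular, $G$ is MIF.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g\in G_j\setminus G_k$. Its image $\bar g\in X_j$ lies outside the subgroup $G_k/N_j$. Let $z$ be any point of $X_j$ outside this subgroup. Since $G_k/N_j$ acts freely, some $x\in P_{j+1}$ commutes with this action, fixes $1$ and maps $\bar g$ to $z$. Then $x$ centralizes $G_k$, and $x\lambda_j(g)x^{-1}$ maps $1$ to $z$. This gives at least $|X_j|/2$ conjugates of $g$, and $j$ can be taken arbitrarily large.

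(2) Choose $j\geq m$ such that $|E|$ divides $|P_j|/|P_m|$. Identify the $G_m$-set $X_j$ with $(G_m/N_j)\times E\times Y$, where $G_m$ acts on the first factor only. Let $\iota\colon E\to P_{j+1}$ be left translation on the second factor. Both $g\mapsto\lambda_j(g)$ and $g\mapsto\lambda_j(g)\iota(\theta(g))$ define free actions of $G_k/N_j$ on $X_j$. They are therefore conjugate by some $x\in P_{j+1}$.

(3) As $G$ is countable, it suffices to find a common non-solution for finitely many non-trivial words $w_i\in G_k\ast\langle t\rangle$. They remain non-trivial in $(G_k/N_m)\ast\langle t\rangle$ for some $m\geq k$. This group is residually finite, so it has a homomorphism $\theta$ to a finite group $E$ with $\theta(w_i)\neq1$ for all $i$. Apply (2) to the induced homomorphism on $G_k$, and put $g=x^{-1}\iota(\theta(t))x$. Then $xw_i(g)x^{-1}\in G_m\times\iota(E)$ has second component $\iota(\theta(w_i))\neq1$.
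\end{proof}

\begin{lemma}\label{comm}
Let $G=\mathcal U(H)$, and let $B_1,B_2$ be group algebras of finite groups. Let $x\in LG\otimes B_1$ and $y\in LG\otimes B_2$ be unitaries with $x\notin1\otimes B_1$ and $y\notin1\otimes B_2$. Then there is $g\in G$ such that the commutator $[x,gyg^{-1}]\in LG\otimes B_1\otimes B_2$ does not lie in $1\otimes B_1\otimes B_2$.
\end{lemma}
\begin{proof}
The sequence from Lemma \ref{twist}(3) defines a Haar unitary $v$ in the ultrapower $(LG)^\omega$ that is freely independent from $LG$. Put $z=vyv^{-1}$. If the claim fails, then $xz=bzx$ for some $b\in1\otimes B_1\otimes B_2$. Let $x^\circ=x-(\tau\otimes{\rm id})(x)$, and define $z^\circ$ in the same way. The algebras $LG$ and $v(LG)v^{-1}$ are freely independent. So $x^\circ z^\circ$ is orthogonal both to $xz-x^\circ z^\circ$ and to $bzx$, and $\|x^\circ z^\circ\|_2=\|x^\circ\|_2\|z^\circ\|_2\neq0$. This is a contradiction.
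\end{proof}

The following proof combines two familiar devices. One is the comultiplication from ${\rm W}^*$-rigidity \cite{IPV}. The other is the shrinking of supports by commutators, as used for full groups in \cite{ACTT}.

\begin{theorem}\label{hall}
For every countable residually finite group $H$, the MIF group $G=\mathcal U(H)$ is a maximal discrete subgroup of $\PU(LG)$.
\end{theorem}
\begin{proof}
Let $u\in\Gamma$. By Lemmas \ref{local} and \ref{twist}(1), we have $u\in L(G_k)$ for some $k$. Fix $j\geq k$, let $q\colon G_k\to Q=G_k/N_j$ be the quotient map, and consider the unitary
$$v=(u^*\otimes1)\sum_{g\in G_k}u_g\,g\otimes q(g)\in L(G_k)\otimes\mathbb C[Q].$$
We claim that $v\in1\otimes\mathbb C[Q]$. Suppose not, and let $n\geq2$. Let $v_i\in LG\otimes\mathbb C[Q^n]$ be the copy of $v$ that uses the $i$-th factor of $Q^n$. Put $z_1=v_1$. By Lemma \ref{comm}, we can successively choose $g_2,\dots,g_n\in G$ such that
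$$z_i=[z_{i-1},g_iv_ig_i^{-1}]\notin1\otimes\mathbb C[Q^i].$$
In particular, $z_n$ is not a scalar.

Let $e_i\in\mathbb C[Q^n]$ be the average of the elements of the $i$-th factor. This projection is central in $LG\otimes\mathbb C[Q^n]$, and $v_ie_i=e_i$. Hence $z_ne_i=e_i$ for all $i$. The projections $e_i$ are independent and have trace $1/|Q|$, so
$$\|1-z_n\|_2\leq2\,\big(1-1/|Q|\big)^{n/2}.$$

Now choose $m\geq j$ with $g_2,\dots,g_n\in G_m$, and apply Lemma \ref{twist}(2) with $E=Q^n$. This embeds $L(G_m)\otimes\mathbb C[Q^n]$ in $LG$, preserving the trace, in such a way that $v_i=u^*x_iux_i^{-1}$ for some $x_i\in G$. So $z_n$ becomes a non-scalar element of $\Gamma$. As $n$ is arbitrary, this contradicts discreteness and proves the claim.

We conclude that $\sum_gu_g\,g\otimes q(g)=u\otimes b$ for some $b\in\mathbb C[Q]$. Thus $q(g)=b$ whenever $u_g\neq0$, and the support of $u$ lies in a single coset of $N_j$. This holds for all $j\geq k$, so the support is a single element.
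\end{proof}

\begin{corollary}
Let $R$ be the hyperfinite ${\rm II}_1$-factor. Then $\PU(R)$ contains continuum many pairwise non-isomorphic maximal discrete subgroups.
\end{corollary}
\begin{proof}
For a set $\mathcal P$ of odd primes, the group $H=\mathbb Z[1/p:p\in\mathcal P]$ is residually finite. The group $\mathcal U(H)$ is amenable and MIF, hence i.c.c., so its von Neumann algebra is $R$ by Connes \cite{Co}. Its torsion elements form a normal subgroup with quotient $H$, and $H$ determines $\mathcal P$.
\end{proof}

\section{Miscellaneous remarks}

Abelian normal subgroups can give a much more elementary reason for non-maximality. Let $x$ be a lamp generator of $G=(\mathbb Z/2)\wr\mathbb Z$, and put $u=\frac12(1+x)+\frac i2(1-x)$. Then $u^2=x$ and $|\tau(u^{\pm1})|=1/\sqrt2$. The translates of $u$ commute and are independent. So $\langle G,u\rangle\cong(\mathbb Z/4)\wr\mathbb Z$, and $|\tau|\leq1/\sqrt2$ on its non-trivial elements. For a MIF group no such shortcut is available. A larger group contains a non-scalar element of non-zero trace together with asymptotically free conjugates of it, so one has to control traces of all words in a free product.

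Our positive results need finitely generated subgroups to have large centralizers, and our negative result needs a normal subgroup that splits as a free product. Neither method applies to lattices of higher rank, and we leave the following open.

\begin{question}
Is there a finitely generated i.c.c.\ group $G$ that is maximal discrete in $\PU(LG)$? Is ${\rm SL}(3,\mathbb Z)$ such a group?
\end{question}

\end{document}
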